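\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Nef}{\mathcal{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Elliptic surfaces with the Hilbert Property\\ over the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a simply connected surface over a number field, with two elliptic fibrations and a Zariski-dense set of rational points. Demeio proved that $E$ has the Hilbert Property if the complement of the curves contracted by both fibrations is simply connected.

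We remove this hypothesis in three cases: for all geometrically rational surfaces; for all K3 surfaces with trivial Galois action on the Picard group, apart from the single lattice $U\oplus E_8^2$; and for all K3 surfaces, with any Galois action, apart from finitely many Picard lattices. In the last case one fibration and infinitely many rational points suffice. The ground field is never extended.

Along the way we prove a conjecture of Gvirtz-Chen and Mezzedimi for K3 surfaces with at least two elliptic fibrations in characteristic zero.
\end{abstract}

\section{Introduction}

In 2017, Corvaja and Zannier \cite{CZ} showed that Hilbert's Irreducibility Theorem remains true over the Fermat surface $x^4+y^4=z^4+w^4$, although this surface is not unirational. Their proof moves rational points alternately along two elliptic fibrations.

A geometrically integral variety $X$ over a number field $K$ has the \textit{Hilbert Property} if $X(K)$ is not thin, that is, not covered by a proper closed subset and the images of the rational points of finitely many integral covers of degree $>1$ (see \cite[Ch.~3]{Serre}). A smooth projective variety with this property is simply connected \cite{CZ}, and Corvaja and Zannier asked about the converse.

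\begin{question}\label{Q}
Does every smooth projective simply connected variety over $K$ with a Zariski-dense set of $K$-points have the Hilbert Property over $K$?
\end{question}

Demeio \cite{D1} gave a positive answer for surfaces $E$ with two elliptic fibrations $\pi_1,\pi_2$, under two further hypotheses: the map $\pi_1\times\pi_2$ is finite, and the branch points of each fibration on the fibers of the other are non-constant. In \cite{D2} he replaced these by the weaker hypothesis that $E\setminus Z$ is simply connected, where $Z$ is the union of the curves contracted by all the given fibrations.

Gvirtz-Chen and Mezzedimi studied this last hypothesis for K3 surfaces whose geometric Picard group is defined over $K$. They answered Question \ref{Q} when the Picard rank is less than $10$ and there are two fibrations, and when the rank is at least $6$ and the lattice avoids a finite list, which is not known explicitly \cite[Thm.~B]{GM1}. In \cite{GM2} they proved that every K3 surface with two elliptic fibrations has the Hilbert Property after a finite extension of $K$. For del Pezzo surfaces, see \cite{St,DSW1,DSW2}.

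\smallskip

Our main result needs no extension of $K$. For a K3 surface $X/K$, let $\Delta(X)$ be the absolute value of the discriminant of the lattice $\Pic(X)$ of classes defined over $K$. We write $U$ for the hyperbolic plane and take $E_8$ negative definite.

\begin{theorem}\label{Thm:main}
Let $E$ be a simply connected smooth projective surface over a number field $K$, with two distinct elliptic fibrations and with $E(K)$ Zariski-dense. Then $E$ has the Hilbert Property, except possibly when its minimal model is a K3 surface $X$ satisfying all of the following:
\begin{itemize}
\item[(i)] $\Gal(\bar K/K)$ acts non-trivially on $\Pic(X_{\bar K})$, or $\Pic(X_{\bar K})\cong U\oplus E_8^2$;
\item[(ii)] $\Delta(X)\le 10^{14}$;
\item[(iii)] the complement of the curves contracted by all elliptic fibrations of $X/K$ is not simply connected.
\end{itemize}
\end{theorem}

Restriction (iii) is the result of \cite{D2}, on which we build. What is new is (i), (ii) and the exclusion of all geometrically rational surfaces. By (ii), the possible exceptions have finitely many Picard lattices, independently of $K$. The constant is certainly far from optimal.

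Restriction (i) comes from the following geometric statement.

\begin{theorem}\label{Thm:geometric}
Let $X$ be a K3 surface over an algebraically closed field of characteristic $0$, with at least two elliptic fibrations. Let $Z$ be the union of the curves contracted by all elliptic fibrations of $X$. Then $X\setminus Z$ is simply connected, unless $\Pic(X)\cong U\oplus E_8^2$.
\end{theorem}

The exception does occur (Remark \ref{Rmk:open}). In all other cases the theorem implies that the components of $Z$ span a primitive sublattice of $\Pic(X)$. Such primitivity was conjectured in \cite[Conj.~1.4]{GM1} whenever $\Aut(X)$ is infinite. As $\Aut(X)$ is finite for $U\oplus E_8^2$, this proves the conjecture in characteristic $0$ for surfaces with at least two fibrations.

Restriction (ii) comes from a theorem in which the second fibration and the density hypothesis are dropped as well.

\begin{theorem}\label{Thm:large}
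Let $X$ be a K3 surface over a number field $K$, with an elliptic fibration and with $\Delta(X)>10^{14}$. Then either $X(K)$ is finite, or $X$ has the Hilbert Property.
\end{theorem}

As applications, we answer Question \ref{Q} for elliptic K3 surfaces with trivial Galois action on the Picard group, outside an explicit list of $101$ lattices (Corollary \ref{Cor:list}). We also show that every K3 surface of Picard rank $20$ over $K$ has the Hilbert Property (Corollary \ref{Cor:twenty}). We have not been able to settle Question \ref{Q} for every surface with two elliptic fibrations; Remark \ref{Rmk:open} describes two cases that remain.

\smallskip

Section 2 collects notation and known results. Theorems \ref{Thm:geometric} and \ref{Thm:large} are proved in Sections 3 and 4, and geometrically rational surfaces are treated in Section 5. These three sections are independent of each other. Section 6 contains the proof of Theorem \ref{Thm:main} and the applications.

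\section{Background and notation}

\paragraph{Notation}
Throughout, $K$ is a number field, and surfaces are smooth, projective and geometrically connected. \textit{Simply connected} means that the geometric \'etale fundamental group is trivial. An \textit{elliptic fibration} is a morphism to $\PP^1$, defined over the ground field, whose generic fiber is a smooth geometrically connected curve of genus $1$. No section is required, and fibrations differing by an automorphism of $\PP^1$ are identified. Two distinct fibrations contract only finitely many common curves. Hence, if there are at least two fibrations, the curves contracted by all of them are those contracted by finitely many of them.

\paragraph{Hilbert Property}
The Hilbert Property is a birational invariant. We shall use two known criteria.

\begin{theorem}[{\cite[Thm.~1.1]{D2}}]\label{Demeio}
Let $E/K$ be a surface with distinct elliptic fibrations $\pi_1,\dots,\pi_n$, $n\ge2$, and let $Z$ be the union of the curves contracted by all $\pi_i$. If $E\setminus Z$ is simply connected and $E(K)$ is Zariski-dense, then $E$ has the Hilbert Property.
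\end{theorem}

\begin{theorem}[{\cite[Thm.~1.1]{BFP}}]\label{BFP}
Let $X\to B$ be a dominant morphism of geometrically integral $K$-varieties. If the set of $b\in B(K)$ whose fiber has the Hilbert Property is not thin, then $X$ has the Hilbert Property.
\end{theorem}

The next lemma is a variant of an argument in \cite[Sec.~3]{GM2}.

\begin{lemma}\label{coprime}
Let $X,X'$ be geometrically integral $K$-varieties of the same dimension. Suppose that for each $N\geq 1$ there is a dominant rational map $X'\dashrightarrow X$ of degree prime to $N$. If $X'$ has the Hilbert Property, then so does $X$.
\end{lemma}

\begin{proof}
Suppose that finitely many integral covers $Y_i\to X$ of degree $>1$ cover $X(K)$, up to a proper closed subset. Choose $X'\dashrightarrow X$ of degree prime to all their degrees. Then each $K(X')\otimes_{K(X)}K(Y_i)$ is a field of degree $>1$ over $K(X')$, and so $X'(K)$ is thin.
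\end{proof}

\paragraph{Multisections}
A geometrically integral multisection of an elliptic fibration is \textit{torsion} if any two of its points on the geometric generic fiber differ by a torsion point of the Jacobian. The following is standard (cf.\ \cite{BT} and \cite[Sec.~4]{D1}).

\begin{lemma}\label{merel}
Let $E\to\PP^1$ be an elliptic fibration over $K$.
\begin{itemize}
\item[(i)] If $E(K)$ is Zariski-dense, then infinitely many fibers have infinitely many $K$-points.
\item[(ii)] If a non-torsion multisection has infinitely many $K$-points, then $E(K)$ is Zariski-dense.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be a divisor of degree $h>0$ on the fibers. By Merel's theorem \cite{Merel}, some $N\geq1$ kills the $K$-rational torsion of all elliptic curves over $K$. The points $P$ of the smooth fibers such that $N(hP-H)$ is trivial on the fiber lie on a curve $T$. A $K$-point of a smooth fiber outside $T$ forces that fiber to have infinitely many $K$-points. Both claims follow, as $T$ contains no non-torsion multisection.
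\end{proof}

\paragraph{K3 surfaces}
We refer to \cite{Huy} and \cite{SS} for the following facts. Let $X$ be a K3 surface over an algebraically closed field of characteristic $0$. Its elliptic fibrations correspond to the primitive nef classes $F$ with $F^2=0$. Up to sign and the Weyl group, every primitive isotropic class is of this kind. The fibration has a section if and only if $F\cdot\Pic(X)=\Z$, and such a fibration exists when the Picard rank is at least $13$ \cite[Cor.~14.3.8]{Huy}. There are no multiple fibers, and the Euler numbers of the fibers add up to $24$. The reducible fibers correspond to the irreducible components of the root system of $F^\perp/\Z F$. Every extended Dynkin diagram of $(-2)$-curves supports a fiber of an elliptic fibration.

If $X$ is defined over $K$ and $X(K)\ne\emptyset$, then $\Pic(X)$ is the group of Galois invariants of $\Pic(X_{\bar K})$. In this case every fibration with Galois-invariant fiber class is defined over $K$.

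\section{Curves contracted by all elliptic fibrations}

In this section $X$ and $Z$ are as in Theorem \ref{Thm:geometric}. We may take the ground field to be $\CC$. We assume that there is a connected \'etale Galois cover $Y\to X\setminus Z$ with group $G\neq1$, and we determine $\Pic(X)$.

The curves in $Z$ are orthogonal to the sum of two distinct fiber classes, so they form a negative definite configuration of $(-2)$-curves. We call an irreducible curve \textit{free} if it is not contained in $Z$. Automorphisms of $X$ preserve freeness, and every fiber of every elliptic fibration has a free component. We produce free curves by the following rule.
\begin{equation}\label{rule}\tag{$*$}
\parbox{0.85\textwidth}{\textit{If $D$ is an extended Dynkin diagram of $(-2)$-curves, then every irreducible curve which meets $D$ and does not belong to $D$ is free.}}
\end{equation}
Indeed, such a curve has positive degree on the fibers of the fibration defined by $D$.

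\subsection{Fibrations with a section}

\begin{lemma}\label{section}
The surface $X$ has an elliptic fibration with a section.
\end{lemma}

\begin{proof}
Contract $Z$ to rational double points and normalize the resulting surface in $Y$. We get a surface with rational double points and trivial canonical class. Its minimal resolution $Y'$ is a K3 or an abelian surface, $G$ acts on it symplectically, and $X$ is the minimal resolution of $Y'/G$. The transcendental lattices of $X$ and $Y'$ have the same rank.

If $Y'$ is abelian, then $X$ has Picard rank at least $17$. If $Y'$ is a K3 surface and $|G|\ge3$, then $G$ has a subgroup of order $4$ or of odd prime order. Its coinvariant lattice is a negative definite sublattice of $\Pic(Y')$ of rank at least $12$ \cite{N1}, so $X$ has Picard rank at least $13$. In both cases we are done.

In the remaining case $G$ is generated by a symplectic involution of a K3 surface. Then $X$ contains eight disjoint $(-2)$-curves $N_i$ with $\sum N_i=2N$ in $\Pic(X)$. For odd $\ell$, the $N_i$ span a unimodular $\Z_\ell$-lattice of rank $8$, which contains $U\otimes\Z_\ell$. The classes $N_1,N$ have Gram matrix $\left(\begin{smallmatrix}-2&-1\\-1&-4\end{smallmatrix}\right)$, so they span $U\otimes\Z_2$, because $-7$ is a square in $\Z_2$. Hence $\Pic(X)$ lies in the genus of a lattice $U\oplus W$. Such a lattice is unique in its genus \cite[Cor.~1.13.3]{N2}, and the lemma follows.
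\end{proof}

Fix any fibration $\pi:X\to\PP^1$ with a section $O$. A fiber component is \textit{simple} if it has multiplicity $1$, and $\Theta_0$ denotes the component met by $O$. The components $\Theta_i$, $i\in\Z/n$, of a fiber $I_n$ are numbered cyclically. In a fiber $I_n^*$ the double components form a chain $C_0,\dots,C_n$; the simple components $\Theta_0,\Theta_1$ meet $C_0$, and $\Theta_2,\Theta_3$ meet $C_n$.

Every non-reduced fiber, and every fiber $I_n$ with $n\ge4$, contains a \textit{fork}: a chain of components starting at $\Theta_0$, together with two disjoint components attached to its last member. We use the following ones.
\begin{itemize}
\item In $I_n$: the chain $\Theta_0$, with ends $\Theta_{1},\Theta_{-1}$.
\item In $I_n^*$: the chain $\Theta_0,C_0,\dots,C_n$, with ends $\Theta_2,\Theta_3$.
\item In $IV^*$, $III^*$, $II^*$: the chain from $\Theta_0$ to the branch component, with the two other neighbors of the latter as ends.
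\end{itemize}
Two forks in different fibers, joined by $O$, form a diagram of type $\widetilde D$. Recall also that the arms of $\widetilde E_7$ have lengths $1,3,3$, and those of $\widetilde E_8$ have lengths $1,2,5$.

\begin{lemma}\label{forks}
Suppose that $\pi$ has two fibers containing forks. In each of them, the following components are free: $\Theta_{-2}$ for type $I_n$; $\Theta_1$ for type $I_n^*$; the simple components other than $\Theta_0$ for types $IV^*$ and $III^*$.
\end{lemma}

\begin{proof}
For the first three types apply \eqref{rule} to the diagram of type $\widetilde D$. In a fiber $III^*$, remove the simple component other than $\Theta_0$, and add $O$ and the component $\Theta_0$ of the other fiber. The result is a diagram $\widetilde E_8$ which meets the removed component.
\end{proof}

\begin{lemma}\label{disconnected}
If the general fiber of $Y\to\PP^1$ is disconnected, then $\pi$ has two fibers of type $II^*$.
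\end{lemma}

\begin{proof}
The algebraic closure of $\CC(\PP^1)$ in $\CC(Y)$ defines a non-trivial Galois cover of $\PP^1$, which has at least two branch points. Consider one, with ramification index $e>1$. Since $Y\to X$ is unramified along free curves, every free component of the corresponding fiber has multiplicity divisible by $e$. So this fiber is non-reduced and has no free simple component. There are two such fibers, and by Lemma \ref{forks} both have type $II^*$.
\end{proof}

\begin{lemma}\label{connected}
If the general fiber of $Y\to\PP^1$ is connected, then $\pi$ has a fiber of type $I_{12}^*$ and a section of order $2$ which meets $\Theta_0$ in all other fibers.
\end{lemma}

\begin{proof}
The group $G$ is a quotient of the fundamental group of a smooth fiber, so it is abelian. Passing to a quotient, we may assume that it has prime order $p$. Then $\CC(Y)=\CC(X)(\sqrt[p]{g})$, and $g$ can be chosen with
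\[
\dv(g)=p(\tau-O)+V,\qquad V=\sum_\Theta a(\Theta)\,\Theta,
\]
where $\tau$ is a section of order $p$ and $V$ is vertical. Since $Y$ is unramified along free curves,
\begin{equation}\label{even}
p\mid a(\Theta)\quad\text{for every free fiber component }\Theta.
\end{equation}

Call a fiber \textit{active} if the component $\Theta_\tau$ met by $\tau$ is not $\Theta_0$. The divisor $\dv(g)$ has degree $0$ on every curve. So in an active fiber
\begin{equation}\label{linear}
V\cdot\Theta_0=p,\qquad V\cdot\Theta_\tau=-p,\qquad V\cdot\Theta=0\ \text{ for the other components},
\end{equation}
while the part of $V$ in an inactive fiber is a multiple of that fiber. The torsion section $\tau$ is disjoint from $O$ and has height $0$. By the height formula \cite[Ch.~6]{SS}, the local contributions of the active fibers therefore add up to $4$.

\smallskip
\textit{Step 1: reduced active fibers have type $I_4$ or $I_8$, and occur only for $p=2$.}
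In an active fiber $I_n$ we have $\Theta_\tau=\Theta_j$, with $j=ns/p$ and $0<s<p$. By \eqref{linear}, the difference $a(\Theta_{i+1})-a(\Theta_i)$ is $p-s$ for $0\le i<j$ and $-s$ for $j\le i<n$. By \eqref{even}, the indices of the free components are all congruent modulo $p$. Translation by $\tau$ shifts them by $j$, so $p\mid j$ and $p^2\mid n$. The same argument excludes types $III$ and $IV$, which have the intersection matrices of $I_2$ and $I_3$.

If $n\ge9$, then $O,\Theta_{-3},\dots,\Theta_3$ form a diagram $\widetilde E_7$, and $O,\Theta_{-2},\dots,\Theta_5$ form a diagram $\widetilde E_8$. By \eqref{rule} both $\Theta_{-4}$ and $\Theta_{-3}$ are free, which is impossible.

\smallskip
\textit{Step 2: $p=2$.}
Otherwise $p=3$ and all active fibers have type $IV^*$. Each contributes $4/3$, so there are three of them. By \eqref{linear}, the simple components of such a fiber have coefficients $a(\Theta_0)$, $a(\Theta_0)+2$ and $a(\Theta_0)+4$. By \eqref{even} at most one of them is free, contradicting Lemma \ref{forks}.

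\smallskip
An active fiber $I_n^*$ is called \textit{near} if $\Theta_\tau=\Theta_1$, and \textit{far} otherwise. For $n=0$ we number the components so that the fiber is far. The possible active fibers and their contributions are now
\[
\begin{array}{c|ccccc}
\text{type}&I_4&I_8&III^*&I_n^*\text{ near}&I_n^*\text{ far}\\ \hline
\text{contribution}&1&2&3/2&1&1+n/4
\end{array}
\]
If there is only one active fiber, it has type $I_{12}^*$ and the lemma holds. Suppose that there are at least two. All of them contain forks. Moreover, for any two of them, the sections $O,\tau$ and shortest chains from $\Theta_0$ to $\Theta_\tau$ in the two fibers form a \textit{cycle}, that is, a diagram of type $\widetilde A$.

\smallskip
\textit{Step 3: all active fibers have type $I_n^*$.}
In an active fiber $I_4$ or $I_8$, the component $\Theta_{-1}$ meets such a cycle without belonging to it, and $\Theta_{-2}$ is free by Lemma \ref{forks}. Two adjacent components cannot both be free, as we saw in Step 1. In an active fiber $III^*$, the component $B$ forming the short arm is free, again because of the cycle. But \eqref{linear} gives $a(B)=2a(\Theta_0)+3$, contradicting \eqref{even}.

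\smallskip
\textit{Step 4: conclusion.}
In each active fiber $\Theta_1$ is free by Lemma \ref{forks}, so $a(\Theta_1)$ is even. By \eqref{linear}, $a(\Theta_1)-a(\Theta_0)$ equals $2$ in a near fiber and $1$ in a far fiber. Hence $a(\Theta_0)$ is even in near fibers and odd in far fibers. In particular, the component $\Theta_0$ of a far fiber is not free.

There is a far fiber, since four near fibers would have total Euler number at least $28$. There is only one other active fiber, since a cycle through two others would make $\Theta_0$ free in the far one. By the table, the two active fibers have total Euler number at least $20$, so all inactive fibers are reduced. Each of these has a free component, so all its coefficients in $V$ are even.

Now $O\cdot\dv(g)=0$ shows that the sum of the $a(\Theta_0)$ over all fibers is even. Thus both active fibers are far, of types $I_n^*$ and $I_{n'}^*$ with $n+n'=8$. Say $n\ge4$. There is a diagram $\widetilde E_8$ centered at the component $C_0$ of the first fiber, with arms $(\Theta_1)$, $(\Theta_0,O)$, and the first five members of $(C_1,\dots,C_n,\Theta_2)$. By \eqref{rule}, the component $\Theta_0$ of the second fiber is free. This is a contradiction.
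\end{proof}

\subsection{Proof of Theorem \ref{Thm:geometric}}

\begin{proof}
By Lemmas \ref{disconnected} and \ref{connected}, every fibration of $X$ with a section has two fibers $II^*$ or a fiber $I_{12}^*$. Counting Euler numbers, we see that none of them has a fiber $III^*$.

By Lemma \ref{section} there is such a fibration. The section $O$ and the two fibers $II^*$, or else $O$, $\tau$ and the fiber $I_{12}^*$, span an even unimodular lattice of signature $(1,17)$. Hence
\[
\Pic(X)=U\oplus W,\qquad W=E_8\oplus E_8\oplus W',
\]
with $W'$ even and negative definite. Suppose that $W'\ne0$. We construct a fibration with a section and a fiber $III^*$, using a $2$-neighbor of $W$ in the sense of Kneser.

Choose a root $\alpha\in E_8$ and a primitive vector $w\in W'$. The set $E_8\setminus2E_8$ contains vectors of square $-2,-4,-6,-8$, so it contains a $\beta$ such that $x=(\alpha,\beta,w)$ has $x^2\equiv0\pmod 8$. Let $f,f'$ be the standard isotropic basis of $U$, and put
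\[
v=-\tfrac{x^2}{4}f+2f'+x.
\]
Then $v^2=0$ and $v\cdot\Pic(X)=\Z$. The map $\lambda f+\mu f'+y\mapsto y-\mu x/2$ induces an isometry
\[
v^\perp/\Z v\;\cong\;\{y\in W: x\cdot y\text{ even}\}+\Z\,\tfrac x2 .
\]
The roots of this lattice that lie in the first copy of $E_8$ are $\pm\alpha$ and the roots of $\alpha^\perp\cong E_7$. Its other roots in $W$ lie in the other two summands. A root outside $W$ has the form $(\alpha',\beta',w')/2$, where $(\alpha',\beta',w')\equiv x \pmod{2W}$ has square $-8$. Here $\beta',w'\neq0$ and $\alpha'^2\equiv2\pmod4$, so $\alpha'$ is a root congruent to $\alpha$ modulo $2E_8$. Thus $\alpha'=\pm\alpha$.

It follows that $E_7$ is an irreducible component of the root system of $v^\perp/\Z v$. The fibration associated with $v$ then has a section and a fiber $III^*$, a contradiction. Therefore $W'=0$.
\end{proof}

\section{K3 surfaces of large discriminant}

In this section $X$ is a K3 surface over $K$ with $X(K)\neq\emptyset$. We put $S=\Pic(X)$, and denote by $r$ its rank and by $\Nef\subset S_\R$ the nef cone. The group $\Aut(X)$ consists of the automorphisms defined over $K$. The stabilizer in $\Aut(X)$ of a class of positive square is finite.

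A \textit{$K$-curve} is the sum $C$ of a Galois orbit of irreducible curves $C_i$. If $C^2\ge0$, then $C$ is nef. If $C^2<0$, then $C\cdot C_i<0$ for all $i$, so $C$ consists of $m$ disjoint $(-2)$-curves or of $m$ disjoint configurations $A_2$. In both cases
\[
C^2=-2m,\qquad 1\le m\le19,
\]
and we call $\delta=C/\sqrt{2m}$ a \textit{wall}. Distinct walls have non-negative product. A class in the closed positive cone is nef if and only if it is non-negative on all walls. The hyperplanes $\delta^\perp$ are locally finite in the open positive cone, because $m$ is bounded.

\subsection{Picard rank at least three}

Over an algebraically closed field, statements like the next one, without an explicit bound, are due to Nikulin \cite{N3}. The choice of a farthest wall in Step 3 follows his method of narrow parts of polyhedra \cite{N4}.

\begin{proposition}\label{orbits}
If $r\ge3$ and $\Delta(X)>10^{14}$, then the class of every $K$-curve has an infinite orbit under $\Aut(X)$.
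\end{proposition}

\begin{proof}
Put $n=r-1$, so $2\le n\le19$. Suppose that the class $\rho$ of a $K$-curve is fixed by a subgroup $\Gamma\subset\Aut(X)$ of finite index. If $\rho^2<0$, we rescale $\rho$ to be a wall. If $\rho^2>0$, then $\Aut(X)$ is finite, and we replace $\Gamma$ by the trivial group and $\rho$ by an ample class. Thus $\rho$ is ample, or nef and isotropic, or a wall.

The cone theorem over $K$ \cite[Sec.~3]{BLvL} says that $\Aut(X)$ acts on the convex hull of $\Nef\cap S$ with a rational polyhedral fundamental domain. So there are finitely many rational polyhedral cones $\Pi_i\subset\Nef$ whose $\Gamma$-translates cover all nef classes of positive square.

\smallskip
\textit{Step 1: the walls form finitely many $\Gamma$-orbits, and if a wall $\delta$ has finite stabilizer in $\Gamma$, then $\Nef\cap\delta^\perp$ is a rational polyhedral cone of dimension $n$.}

For $h$ ample, the class $h+(h\cdot\delta)\delta$ has positive square, is orthogonal to $\delta$, and is positive on all other walls. So $\Nef\cap\delta^\perp$ has dimension $n$. Its relative interior is covered by the countably many cones $\gamma\Pi_i\cap\delta^\perp$, which are faces of the $\gamma\Pi_i$. Those of dimension $n$ have dense union, and each of them determines $\delta$. As the $\Pi_i$ have finitely many faces, the first claim follows. If $\delta$ has finite stabilizer, there are only finitely many such faces of dimension $n$, so their union is all of $\Nef\cap\delta^\perp$.

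\smallskip
Call a non-zero $v\in\Nef$ a \textit{vertex} if $v^\perp$ is spanned by walls.

\smallskip
\textit{Step 2: a rational nef class $v$ with $\rho\cdot v>0$ is a vertex if it is isotropic or spans an extremal ray of $\Nef$. Moreover, there is a vertex $v$ with $\rho\cdot v>0$.}

Suppose that $v^2>0$ and that $v$ is not a vertex. Take $w\in v^\perp$ non-zero, small, and orthogonal to all walls in $v^\perp$. Then $v\pm w\in\Nef$, so $v$ is not extremal.

Suppose that $v^2=0$, so that $v$ defines an elliptic fibration. The stabilizer of $v$ in $\Gamma$ fixes $\rho+Nv$, which has positive square for large $N$. Hence the stabilizer of $v$ in $\Aut(X)$ is finite. A class $D\in S\cap v^\perp$ gives a point of the Jacobian of the generic fiber. Translation by this point is an automorphism of $X$ fixing $v$, so a multiple of $D$ is vertical. Thus $v^\perp$ is spanned by vertical $K$-curves, each of which is negative or proportional to $v$. Since $n\ge2$, one is negative. The fiber containing it is a sum of negative $K$-curves, so $v$ too lies in their span. Hence $v$ is a vertex.

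For the last claim we may assume that all isotropic generators of the $\Pi_i$ are orthogonal to $\rho$. Let $v$ maximize $\rho\cdot v/\sqrt{v^2}$ among the other generators. By the reverse triangle inequality and $\Gamma$-invariance, $v$ maximizes this ratio among all nef classes of positive square, and the maximum is positive. If $v$ were not a vertex, one of the classes $v\pm w$ above would have a larger ratio.

\smallskip
\textit{Step 3: choice of $r$ independent walls.}

By Step 1, $\rho\cdot\delta$ attains a maximum $a$ at some wall $\delta_0$. If $\rho$ is nef, then $a>0$. This is clear for $\rho$ ample. For $\rho$ isotropic, it holds because $\rho$ is not proportional to the vertex of Step 2. Put $\beta=4/\sqrt3$.

\textit{Case A: $\rho$ is a wall and $a<2$.} Take a vertex $v$ with $\rho\cdot v>0$ and walls $\delta_1,\dots,\delta_n$ forming a basis of $v^\perp$, and put $\delta'=\rho$. Then $|\delta'\cdot\delta_i|\le\beta$.

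\textit{Case B: $\rho$ is nef, or $a\ge2$.} Then $\rho^2+a^2\ge3a^2/4>0$, and
\[
x=\frac{\rho+a\delta_0}{\sqrt{\rho^2+a^2}}
\]
is a class of square $1$ in the positive cone. It is fixed by the stabilizer of $\delta_0$ in $\Gamma$, which is therefore finite. By Step 1, $\Nef\cap\delta_0^\perp$ has two distinct extremal rays, with rational generators $v,v'$. These are positive on $x$, hence on $\rho$, so they are vertices by Step 2.

Choose walls $\delta_1,\dots,\delta_n$ forming a basis of $v^\perp$, and a wall $\delta'$ orthogonal to $v'$ but not to $v$. Let $\delta$ be any of these walls. It lies with $\delta_0$ in a negative semidefinite space, so $|\delta\cdot\delta_0|\le1$. In particular $\delta\ne\rho$, whence $0\le\rho\cdot\delta\le a$. We conclude that $|x\cdot\delta|\le\beta$.

\smallskip
\textit{Step 4: the discriminant.}

Let $D(y)$ be the absolute value of the Gram determinant of $\delta_1,\dots,\delta_n,y$. It is a positive constant times $(y\cdot v)^2$. With $A=(-\delta_i\cdot\delta_j)$ and $b=(y\cdot\delta_i)$, we have
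\[
D(y)=|\,y^2\det A+b^T\adj(A)\,b\,|.
\]
The matrix $A$ is positive semidefinite with diagonal entries $1$. By Hadamard's inequality, $\det A$ and all entries of $\adj(A)$ have absolute value at most $1$. So $D(y)\le1+n^2\beta^2<1927$ whenever $y^2=\pm1$ and all $|y\cdot\delta_i|\le\beta$.

In Case A this bounds $D(\delta')$, and in Case B it bounds $D(x)$. In Case B, decomposing $\delta'$ and $v$ along $\R x\oplus x^\perp$ gives
\[
|\delta'\cdot v|\le\bigl(\beta+\sqrt{1+\beta^2}\bigr)\,x\cdot v<5\,x\cdot v .
\]
In both cases, therefore, $0<D(\delta')<25\cdot1927$.

The $K$-curves corresponding to $\delta_1,\dots,\delta_n,\delta'$ span a sublattice of finite index in $S$. Its discriminant is, up to sign, $D(\delta')$ times the product of their numbers $2m$. Some $n-1$ of them span a negative definite space. Their geometric components are then orthogonal to a class of positive square, so there are at most $19$ of these components. As $2m\le2^m$, these $n-1$ curves contribute at most $2^{19}$ to the product. Hence
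\[
\Delta(X)\le2^{19}\cdot38^2\cdot25\cdot1927<10^{14},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:large} for $r\ge3$]
Suppose that $X(K)$ is infinite. By Proposition \ref{orbits}, no non-empty finite set of $K$-curves is stable under $\Aut(X)$. The Zariski closure of $X(K)$ is stable under $\Aut(X)$, so it is $X$. The fiber class has an infinite orbit, so $X$ has infinitely many elliptic fibrations. The $K$-curves contracted by all of them form a finite stable set, which must be empty. Now Theorem \ref{Demeio} applies.
\end{proof}

\subsection{Picard rank two}

Let now $r=2$, and let $F$ be the fiber class of an elliptic fibration. Write
\[
S=\Z F\oplus\Z H,\qquad F\cdot H=d>0,\qquad H^2=2c.
\]
Then $\Delta(X)=d^2$. After adding a multiple of $F$ to $H$, we may assume that $H$ is ample. Since $S\cap F^\perp=\Z F$, the Galois group permutes transitively the components of the fiber over any closed point. In particular all fibers are reduced.

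The surface $X$ need not have a second fibration, so we look for one on its higher Jacobians. That passing to a higher Jacobian can create a second fibration was observed in \cite[Sec.~3]{GM2}.

For $k\geq1$ prime to $d$, let $X_k$ be the moduli space of $H$-stable sheaves on $X$ with Mukai vector $v=(0,F,k)$. Since $k$ is prime to $H\cdot F$, semistable sheaves are stable. By Mukai's theory, $X_k$ is a K3 surface over $K$, fibered over $\PP^1$, whose generic fiber is the $\Pic^k$ of the generic fiber of $X$. Moreover, there is a Galois-equivariant isometry $\Pic((X_k)_{\bar K})\cong v^\perp/\Z v$ (see \cite{Mukai}, \cite[Ch.~11]{Huy} and \cite[Prop.~2.1]{Frei}). Here $v^\perp$ is taken in $\Z\oplus\Pic(X_{\bar K})\oplus\Z$, with the form $(a,L,b)^2=L^2-2ab$.

\begin{lemma}\label{jacobians}
Suppose that $X(K)$ is infinite.
\begin{itemize}
\item[(i)] The set $X_k(K)$ is infinite, and it is Zariski-dense if $X(K)$ is.
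\item[(ii)] The lattice $\Pic(X_k)$ has Gram matrix $\left(\begin{smallmatrix}0&d\\ d&2k^2c\end{smallmatrix}\right)$.
\item[(iii)] If $X_k$ has a $K$-curve of square $-2m<0$, then $m=jl$ for positive integers $j,l$ with $jk^2c\equiv-l\pmod d$.
\item[(iv)] If $X_k$ has no negative $K$-curve, then it has two elliptic fibrations which contract no common curve. If moreover $X_k(K)$ is Zariski-dense, then $X$ has the Hilbert Property.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A $K$-point of a geometrically reducible fiber lies on all its components. So all but finitely many $K$-points are smooth points of geometrically integral fibers. On the open set of such points, sending $P$ to the line bundle $\mathcal O(kP)$ on its fiber defines a quasi-finite morphism to $X_k$.

(ii) As $H^1(K,\Z)=0$, the invariants of $v^\perp/\Z v$ come from those of $v^\perp$. The latter have the basis $v$, $(0,0,-1)$, $(d,kH,0)$, and the last two vectors have the stated Gram matrix.

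(iii) Up to sign, the class of the curve has coordinates $(i,j)$ with $j>0$ in this basis, and $-m=j(id+jk^2c)$.

(iv) The nef cone of $X_k$ is its closed positive cone. The two boundary rays give fibrations whose fiber classes span $\Pic(X_k)_\Q$, so no curve is contracted by both. If $X_k(K)$ is Zariski-dense, then $X_k$ has the Hilbert Property by Theorem \ref{Demeio}. Whenever $kk'-bd=1$, the rule $L\mapsto L^{\otimes k'}(-bH)$ defines a rational map $X_k\dashrightarrow X$ of degree $k'^2$. We can choose $k'$ prime to any given integer, so Lemma \ref{coprime} applies.
\end{proof}

The next lemma is a uniform version, for reduced fibers, of the growth of the genus of torsion multisections used by Bogomolov and Tschinkel \cite{BT}.

\begin{lemma}\label{genus}
On a complex elliptic K3 surface with reduced fibers, every torsion multisection $C$ of degree $N>10^7$ has geometric genus at least $2$.
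\end{lemma}

\begin{proof}
The singular fibers have types $I_\nu$, $II$, $III$, $IV$. Their Euler numbers $e_t$ and their numbers of components $m_t$ satisfy $\sum e_t=24$ and $\sum(m_t-1)\le18$. The difference $e_t-(m_t-1)$ is $1$ for $I_\nu$, and $2$ for the other types, which have $e_t\le4$. Hence there are at least four singular fibers.

Let $\Omega$ be the set of the $N$ points of $C$ on a general fiber. Monodromy acts on $\Omega$ and on the torsion subgroup $(\Q/\Z)^2$ of the Jacobian, with $\gamma P-\gamma Q=\gamma(P-Q)$. Let $\gamma$ be the local monodromy at a singular fiber, and let $f$ be the number of fixed points of $\gamma^2$ on $\Omega$. We claim that $f<N/4$.

For types $II$, $III$, $IV$, the element $\gamma^2$ fixes at most $4$ torsion points, so $f\le4$. For type $I_\nu$ we choose coordinates with $\gamma(x,y)=(x+\nu y,y)$, where $\nu\le24$. The $j$-invariant is non-constant of degree at most $24$, so the image of the monodromy has index at most $24$ in $\mathrm{PSL}_2(\Z)$. Some element $u$ thus acts by $(x,y)\mapsto\pm(x,y+wx)$ with $1\le w\le24$.

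For $0\le i\le4$, the conjugate $u^i\gamma^2u^{-i}$ has $f$ fixed points on $\Omega$, and it fixes $(x,y)$ exactly when $2\nu(y-iwx)=0$. Two of these conjugates fix at most $16\nu^2w\le221184$ common torsion points, hence at most as many common points of $\Omega$. So $5f-10\cdot221184\le N$, which gives the claim.

Thus $\gamma$ has at most $f+(N-f)/3<N/2$ cycles on $\Omega$. By the Riemann--Hurwitz formula, $2g(C)-2>-2N+4\cdot N/2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:large} for $r=2$]
We have $d>10^7$. Suppose that $X(K)$ is infinite. We first find $k$ such that $X_k$ has no negative $K$-curve.

Let $q$ be the least prime $\ge23$ not dividing $d$, and suppose that both $X_1$ and $X_q$ have negative $K$-curves. By Lemma \ref{jacobians}(iii),
\[
jc\equiv-l,\qquad j'q^2c\equiv-l'\pmod d,\qquad 1\le j,l,j',l'\le19.
\]
So $d$ divides the positive integer $j'lq^2-jl'$, and $d\le361q^2$. In particular $q>160$. But $d$ is divisible by all primes in $[23,q)$. Applying Bertrand's postulate to the two largest, we get $d>23\cdot29\cdot31\cdot q^2/8>361q^2$, a contradiction.

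Fix $k\in\{1,q\}$ such that $X_k$ has no negative $K$-curve. By Lemma \ref{jacobians}(iv), it remains to show that $X_k(K)$ is Zariski-dense. If it is not, then, being infinite, it has infinitely many points on a geometrically integral curve $C$. By Faltings' theorem, $C$ has geometric genus at most $1$. It is a multisection of one of the two fibrations of $X_k$. Since $\Pic(X_k)$ has rank $2$ and discriminant $-d^2$, this fibration has reduced fibers, and the degree of $C$ is a multiple of $d$. By Lemma \ref{genus}, $C$ is not torsion. Lemma \ref{merel}(ii) now gives a contradiction.
\end{proof}

\section{Geometrically rational surfaces}

Here a single fibration suffices, with one exception. The del Pezzo cases of the next proposition overlap with \cite{D2,St,DSW1,DSW2}. For conic bundles we combine the classical Noether--Fano method with a branch point argument of the kind used in \cite[Sec.~4]{D1} and \cite{LS}.

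\begin{proposition}\label{rational}
Let $E/K$ be a geometrically rational surface with an elliptic fibration $\pi$ and with $E(K)$ Zariski-dense. Let $E\to X$ be a birational morphism to a $K$-minimal surface. Then $E$ has the Hilbert Property, except possibly when $X$ is a del Pezzo surface of degree $1$ and Picard rank $1$, and $\pi$ is given by $|-K_X|$.
\end{proposition}

\begin{proof}
The fibration gives a pencil on $X$ without fixed components. Let $M$ be its class, and let $\mu_i>0$ be its multiplicities at the geometric base points, including infinitely near ones. As the general member has geometric genus $1$,
\begin{equation}\label{noether}
\sum\mu_i^2=M^2,\qquad\sum\mu_i=-K_X\cdot M.
\end{equation}
By \cite{Isk}, $X$ is a del Pezzo surface of Picard rank $1$, or a conic bundle of Picard rank $2$. In the latter case the base is $\PP^1$, as $X(K)\neq\emptyset$. When $-K_X$ is nef and big, the general member of $|-K_X|$ is a smooth curve of genus $1$; this system has no base point if $K_X^2\ge2$, and exactly one if $K_X^2=1$ \cite[Sec.~8.3]{Dol}.

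\smallskip
\textit{Case 1: $X$ is a del Pezzo surface of degree at least $2$.}
Choose three general anticanonical pencils over $K$, with reduced and pairwise disjoint base loci. We require that the base locus of the third avoid the finitely many curves contracted by the first two. Blowing up the base loci gives three elliptic fibrations. Each exceptional curve is a section of one of them. Any other curve contracted by the first two has positive degree for the third, because $-K_X$ is ample. So Theorem \ref{Demeio} applies with $Z=\emptyset$.

\smallskip
\textit{Case 2: $X$ is a del Pezzo surface of degree $1$ and Picard rank $1$.}
Here $M=-nK_X$, and \eqref{noether} shows that the pencil has a single base point $P$, of multiplicity $n$. Let $Q$ be the base point of $|-K_X|$. If $P=Q$, then $\pi$ is given by $|-K_X|$, which is the excluded case. Otherwise the blow-up of $P$ and $Q$ has two elliptic fibrations. The members of $|-K_X|$ are geometrically integral, and those missing $P$ have degree $n$ for $\pi$, as does the exceptional curve over $P$. So only the member through $P$ can be contracted by both fibrations.

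Let $X'$ be the blow-up of $Q$ over $\bar K$, and let $C\subset X'$ be the anticanonical fiber through $P$. By Theorem \ref{Demeio}, it suffices to show that $X'\setminus C$ is simply connected. This surface is proper over the affine line, with reduced connected fibers. So its fundamental group is a quotient of that of a smooth fiber, and is abelian. An \'etale cyclic cover of prime degree $\ell$ is given by a function $g$ with $\dv(g)=aC+\ell D$. Intersecting with the exceptional section shows that $\ell\mid a$. As $\Pic(X')$ is torsion-free, $g$ is an $\ell$-th power and the cover is trivial.

\smallskip
\textit{Case 3: $\phi:X\to\PP^1$ is a conic bundle of Picard rank $2$.}
Let $f$ be the class of a conic, and write $M=-nK_X+bf$ with $n,b\in\Q$ and $n>0$. Then $M\cdot f=2n$, and $M$ has degree $n$ on each component of a singular conic. So base points of multiplicity $\mu>n$ lie on smooth conics, at most one on each. The elementary transformation at a Galois orbit of such points is therefore defined over $K$. It preserves $n$ and the Picard rank, and it lowers the non-negative integer $M^2$ by $4n(\mu-n)$ for each point. After finitely many steps all $\mu_i\le n$. Then \eqref{noether} gives
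\[
0\le M^2=n^2K_X^2+4nb\le n(nK_X^2+2b).
\]
Hence $b\le0$, the class $-K_X=(M-bf)/n$ is nef, and $K_X^2\ge0$. If $K_X^2=0$, then $M^2=0$ and the pencil has no base point.

Let $\mathcal L$ be this pencil if $K_X^2=0$, and $|-K_X|$ otherwise. Its general member is a smooth curve of genus $1$, and it has at most one base point.

Suppose that $\phi(X(K))$ is thin. Up to a finite set, it is then covered by the rational points of finitely many geometrically integral covers $C_i\to\PP^1$ of degree $>1$. Let $B$ be the set of all their branch points. The fibers of $\phi$ are reduced, so by Bertini's theorem a general $T\in\mathcal L$ is unramified over all points of $B$ but at most one. Apply Lemma \ref{merel}(i) to a pencil in $\mathcal L$ containing such a member. We obtain such a $T$ with $T(K)$ infinite.

A non-trivial connected cover of $\PP^1_{\bar K}$ has at least two branch points. So $C_i$ is linearly disjoint from the Galois closure of $T\to\PP^1$, and the normalization of $T\times_{\PP^1}C_i$ is geometrically integral and ramified over $T$. It has genus at least $2$, hence finitely many $K$-points by Faltings' theorem. This contradicts the infinitude of $T(K)$.

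Thus $\phi(X(K))$ is not thin. All but finitely many of the corresponding conics are isomorphic to $\PP^1$, and Theorem \ref{BFP} concludes the proof.
\end{proof}

\section{Surfaces with the Hilbert Property}

\subsection{Proof of Theorem \ref{Thm:main}}

\begin{proof}
If $E$ has Kodaira dimension $-\infty$, then it is geometrically rational, being simply connected. Fix a $K$-minimal model $E\to X$. At most one of the two fibrations is given by $|-K_X|$, so Proposition \ref{rational} applies to the other.

Otherwise, let $\sigma:E\to X$ be the minimal model. Then $K_X$ is nef and $K_E=\sigma^*K_X+R$, where $R$ is effective and contains all exceptional curves. The two fiber classes $F_1,F_2$ are orthogonal to $K_E$, hence to $R$ and to $\sigma^*K_X$. So both fibrations descend to $X$. Since $(F_1+F_2)^2>0$, the Hodge index theorem shows that $K_X$ is numerically trivial. Being simply connected, $X$ is a K3 surface.

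If (i) fails, all elliptic fibrations of $X_{\bar K}$ are defined over $K$, and we conclude by Theorems \ref{Thm:geometric} and \ref{Demeio}. If (ii) fails, we use Theorem \ref{Thm:large}. If (iii) fails, we use Theorem \ref{Demeio}.
\end{proof}

\subsection{Applications to K3 surfaces}

Let $\Lambda_d$ be the lattice with Gram matrix $\left(\begin{smallmatrix}0&d\\ d&-2\end{smallmatrix}\right)$. By \cite[Sec.~4]{GM2}, a K3 surface over $\bar K$ has exactly one elliptic fibration if and only if its Picard lattice is some $\Lambda_d$, or belongs to an explicit set $\mathcal U$ of $92$ lattices, of ranks between $3$ and $12$.

\begin{corollary}\label{Cor:list}
Let $X/K$ be an elliptic K3 surface with $X(K)$ Zariski-dense and with trivial Galois action on $\Pic(X_{\bar K})$. Then $X$ has the Hilbert Property, except possibly when $\Pic(X)$ is $U\oplus E_8^2$, or one of the eight lattices $\Lambda_d$ with $d\mid24$, or a member of $\mathcal U$.
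\end{corollary}

\begin{proof}
If $X$ has two elliptic fibrations, apply Theorem \ref{Thm:main}. It remains to treat $\Lambda_d$ with $d\nmid24$. In the notation of Section 4.2 we have $c\equiv-1\pmod d$, and there is a $k$ prime to $d$ with $k^2\not\equiv1\pmod d$. The Galois action on the Picard group of $X_k$ is trivial, so a negative $K$-curve on $X_k$ would have square $-2$. This is excluded by Lemma \ref{jacobians}(iii). Parts (i) and (iv) of that lemma finish the proof.
\end{proof}

Rational points on elliptic K3 surfaces are potentially dense \cite{BT}, and \cite{GM2} covers $U\oplus E_8^2$ after a field extension. So every elliptic K3 surface has the Hilbert Property over some finite extension, with the possible exception of $100$ geometric Picard lattices. The list left open in \cite{GM2} was infinite.

\begin{corollary}\label{Cor:twenty}
Every K3 surface $X$ over a number field $K$ such that $\Pic(X)$ has rank $20$ has the Hilbert Property over $K$.
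\end{corollary}

\begin{proof}
The Galois action on $\Pic(X_{\bar K})$ is trivial, so every $(-2)$-curve is defined over $K$. By \cite{SI} (see in particular the proof of Theorem 5 there), $X_{\bar K}$ has a fibration with fibers of type $II^*$, and a fibration with infinitely many sections. Two adjacent components of a fiber $II^*$ meet in a $K$-point. Hence the second fibration and its sections are defined over $K$, and $X(K)$ is Zariski-dense. No lattice excluded in Corollary \ref{Cor:list} has rank $20$.
\end{proof}

\begin{remark}\label{Rmk:open}
We describe two cases that Theorem \ref{Thm:main} leaves open.

Suppose that $\Pic(X)=\Pic(X_{\bar K})\cong U\oplus E_8^2$. The only $(-2)$-curves are the section and the $18$ fiber components of a fibration $t:X\to\PP^1$ with fibers $II^*$ over $0$ and $\infty$ \cite{Vin}. They contain just one further extended Dynkin diagram, of type $\widetilde D_{16}$, and it includes all components of odd multiplicity. So the double cover defined by $\sqrt t$ is \'etale outside $Z$, and the exception in Theorem \ref{Thm:geometric} is necessary. The Hilbert Property would force $t$ to take infinitely many values in $K^*/(K^*)^2$ on $X(K)$. We do not know how to deduce this from Zariski density.

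A similar difficulty occurs for the K3 surfaces $y^2=f(x)g(z)$, with $f,g$ general quartic polynomials. There the Hilbert Property would give infinitely many classes $c\in K^*/(K^*)^2$ for which both curves $cy^2=f(x)$ and $cy^2=g(z)$ have $K$-points.
\end{remark}

\end{document}
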